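# Arc surgery and the exchange graphs of surface rigid algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Le classified the connected components of the support $\tau$-tilting graph of a surface rigid algebra. We give a short proof based on one elementary fact: of the two arcs obtained by surgery at the first crossing of two standard arcs, one satisfies the local condition that defines standard arcs. The same fact gives short proofs of their two companion theorems, on the homotopy type of the $\tau$-tilting complex and on the $\tau$-tilting finite case.

## 1. Introduction

Let $S$ be a marked surface with nonempty boundary, possibly with punctures [FST]. Let $\mathcal C=\mathcal C(S)$ be its cluster category over an algebraically closed field. Let $R=\{\gamma_1,\dots,\gamma_n\}$, $n\ge1$, be a partial tagged triangulation, regarded as a rigid object of $\mathcal C$. Put $A=\operatorname{End}R$, and let $C$ be its Cartan matrix.

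Let $\Delta=\Delta(R)$ be the simplicial complex of basic $\tau$-rigid pairs over $A$. For a simplex $U$, let $\mathcal F(U)$ be the mutation graph of the $\tau$-tilting pairs containing $U$. Thus $\mathcal F(\varnothing)$ is the exchange graph. The main theorem of [HL] is the following.

**Theorem A.** *Let $A$ be connected. Its exchange graph is disconnected if and only if $A$ is non-local and weakly symmetric with $\operatorname{rank}C=1$. In that case there are exactly two components, containing $(A,0)$ and $(0,A)$ respectively. Moreover, $\mathcal F(U)$ is connected for every $U\ne\varnothing$.*

Call $R$ *punctured* if all its endpoints are punctures. Encode plain and notched tags by the signs $+$ and $-$. For an arc with signs $s,t$ at punctures $p,q$, put $\eta(\gamma)=se_p+te_q$. For punctured $R$, let $B$ be the matrix with columns $\eta(\gamma_i)$, and let $W$ be its real image.

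**Theorem B.** *If $R$ is punctured, then $\dim W=\operatorname{rank}C$, and*
$$\Psi\Big(\sum t_i\alpha_i\Big)=\frac{\sum t_i\eta(\alpha_i)}{\|\sum t_i\eta(\alpha_i)\|}$$
*is a homotopy equivalence from $|\Delta|$ to the unit sphere $S(W)$.*

**Theorem C.** *If $R$ is punctured, then $A$ is $\tau$-tilting finite if and only if $C$ is positive definite. In that case each component $\Gamma$ of the endpoint multigraph of $R$ is a tree or is unicyclic. If $\Gamma$ has $m$ edges, then $B$ maps the primitive $g$-vector ray generators supported on $\Gamma$ onto a root system of type*

- *$A_m$, if $\Gamma$ is a tree;*
- *$D_m$, if the cycle is a conjugate pair, or consists of three arcs bounding an unpunctured disc;*
- *$C_m$ otherwise.*

### Previous work and what is new

All three theorems are due to He and Le [HL]. Earlier, connectedness was proved for gentle algebras in [FGLZ]. Asai [As] showed that a connected special biserial algebra has at most two components. He, Zhou and Zhu proved connectedness when every component of $R$ meets the boundary [HZZ, Theorem 5.16].

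The only earlier proof of Theorem A known to me is that of [HL]. It combines [HZZ, Theorem 5.16] with $\tau$-tilting reduction and Theorem B. Theorem B in turn uses tameness of $A$, generic decompositions of projective presentations, and Asai's purely non-rigid region. Theorem C uses Brauer graph algebras and matrix calculations.

The proofs below are new and use none of these tools. A single surgery lemma (Lemma 2) treats the boundary case and the punctured case together. Theorem A is complete at the end of Section 4 and no longer depends on Theorem B.

Several ideas are borrowed. Surgery at the first crossing is Hatcher's [H1]. Reading crossings from turning words is familiar from [AAC, PPP], and our monogon loops give the exceptional laminates of [Y]. The orthant cover follows [FST, Theorem 10.2]. Cutting a Bongartz completion, the sign argument in Lemma 5, and the intersection count in Lemma 6 follow [HL]. No result of [HL] is assumed.

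### Background used

A *signed arc* is an ordinary arc with a sign at each puncture end, the two signs of a loop being equal. Tagged arcs are the signed arcs other than *monogon loops*, which cut out a once-punctured monogon. Two signed arcs are *conjugate* if they differ only in the sign at exactly one end.

Let $\operatorname{Int}(\alpha,\gamma)$ be the minimal number of interior crossings, plus the number of pairs of ends (one from each arc) with opposite signs at the same puncture. As an exception, $\operatorname{Int}=0$ for a conjugate pair. Call two signed arcs *disjoint* if $\operatorname{Int}=0$ and they are not conjugate.

We use the following standard dictionary, which [HL] also uses. We write $X*Y$ for $\operatorname{add}X*\operatorname{add}Y$. Results of [HZZ] are numbered as in [HL].

**(I1)** [QZ, §5]. The category $\mathcal C$ is 2-Calabi–Yau. Its indecomposable rigid objects are the tagged arcs, and $\dim\operatorname{Hom}(\alpha,\gamma[1])=\operatorname{Int}(\alpha,\gamma)$. If both ends of $\gamma$ are punctures, then $\gamma[1]$ is the arc $\bar\gamma$ with both signs reversed.

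**(I2)** [CZZ, Theorem 3.2; HZZ, Theorem 4.7 and Corollary 4.8]. The $\tau$-rigid pairs correspond additively to the rigid objects of $R*R[1]$, with $(A,0)\leftrightarrow R$ and $(0,A)\leftrightarrow R[1]$. The cone of $R^1\to R^0$ has $g$-vector $[R^0]-[R^1]$. A tagged arc lies in $R*R[1]$ exactly when it is *standard*, as defined in Section 2.

**(I3)** [IY, Proposition 2.1 and §4; HZZ, Lemma 5.1]. For rigid $U$, the category $U*U[1]$ is closed under summands. Put $\mathcal Z=\{Y:\operatorname{Hom}(U,Y[1])=0\}$. Then $\mathcal Z/[U]$ is triangulated, triangles with terms in $\mathcal Z$ descend to it, and rigidity is preserved and reflected. Cutting along $U$ gives a triangle equivalence $\mathcal Z/[U]\simeq\mathcal C(S/U)$. An arc with an endpoint on $U$ or on $\partial S$ becomes an arc with a boundary endpoint.

**(I4)** [AIR, §§2, 3, 5]. The complex $\Delta$ is pure of dimension $n-1$, and each simplex with $n-1$ vertices lies in exactly two facets. The $\tau$-rigid pairs correspond to two-term presilting complexes and are determined by their $g$-vectors. The $g$-vectors of the vertices of a facet form a $\mathbb Z$-basis.

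Because of (I3), we allow $S$ to be disconnected, and we ignore components that are unpunctured triangles.

## 2. Zigzags

**The graph $G$.** At each puncture where all ends of $R$ are notched, reverse the signs of all arcs. This preserves $\operatorname{Int}$ and only negates some coordinates of $\eta$.

Now replace each conjugate pair in $R$ by its underlying arc together with the monogon loop around the puncture where the signs differ. Forgetting signs gives an embedded graph $G$ with $n$ edges. Fix an ideal triangulation $T\supseteq G$.

**Curves and words.** We draw a signed arc as its laminate. Each boundary end is displaced slightly clockwise. Each puncture end spirals in, clockwise for $+$ and anticlockwise for $-$.

We put the underlying arcs in pairwise minimal position, for example as hyperbolic geodesics, and make these changes in small discs around the marked points. Spirals of equal sign are parallel, and spirals of opposite sign cross. Hence two signed arcs are disjoint exactly when their curves can be drawn disjointly.

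Up to homotopy, an oriented curve is a reduced path through the triangles of $T$. In each triangle it cuts off a corner on its left or its right. We record this by a word in $\mathsf l,\mathsf r$, the triangles being understood. A *run* is a maximal block of equal letters, and it turns about one marked point. Consecutive runs are separated by a *switch*, which lies on an edge of $T$ joining their two marked points.

A simple curve whose ends are spirals or lie on boundary segments comes from a signed arc exactly when it has a switch. Indeed, undoing the changes at its ends gives a simple path between marked points. A null-homotopic path gives the empty word, and a boundary segment gives a single finite run. A bi-infinite run would have opposite spirals at one puncture, which a simple curve cannot have.

A tagged arc is *standard* if $G$ divides its curve into segments that each cut off an angle of $G\cup\partial S$. A segment cuts off an angle exactly when it turns the same way in all the triangles it meets. We extend this condition to signed arcs.

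**Definition.** A *zigzag* is a signed arc all of whose switches lie on $G$. The complex $Z$ has the zigzags as vertices and the pairwise disjoint sets as simplices.

So the standard arcs are the zigzags that are not monogon loops.

**Lemma 1.** *The complex $Z$ is the subdivision of $\Delta$ obtained by adding a midpoint to each edge that is a conjugate pair. The midpoint is the monogon loop enclosing the pair.*

*Proof.* Let $\lambda$ be a signed monogon loop around $q$. Let $\delta,\delta'$ be the conjugate pair inside it that differ at $q$ and agree with $\lambda$ at its base. Suppose $T$ has $d$ corners at $q$. For a suitable word $w$,
$$\delta=w\,\mathsf l\,\mathsf r^\infty,\qquad \delta'=w\,\mathsf r\,\mathsf l^\infty,\qquad \lambda=w\,\mathsf l\,\mathsf r^{d-1}\,\mathsf l\,w^*,$$
where $w^*$ is $w$ traversed backwards.

If $d\ge2$, then $\lambda$ switches on exactly the edges on which $\delta$ or $\delta'$ switches. If $d=1$, then $q$ lies in a self-folded triangle, and the only difference is that $\delta,\delta'$ also switch on the folded side. But $\lambda$ switches on the loop of that triangle, and $G$ contains the folded side whenever it contains the loop. Thus $\lambda$ is a zigzag exactly when $\delta$ and $\delta'$ both are.

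The loop $\lambda$ is disjoint from $\delta$ and $\delta'$. Any further signed arc is disjoint from $\lambda$ exactly when it is disjoint from both. A third tagged arc compatible with both is conjugate to neither. So conjugate pairs in a simplex of $\Delta$ share no vertex, and subdividing them gives $Z$. ∎

**Ends.** Orient a zigzag away from one of its ends. That end has *type* $(v,+)$ if the first run turns left about $v$, and type $(v,-)$ if it turns right. Here $v$ is a vertex of $G$. If $v$ is a puncture, the sign is the sign of the arc there.

Two ends *clash* if they have types $(v,+)$ and $(v,-)$ and their runs meet a common half-edge of $G$ at $v$. A run is considered to meet the half-edge on which it stops.

At a puncture, ends of opposite sign always clash. At a boundary point, clashing ends enter the fan of triangles around $v$ from opposite boundary segments, and each leaves the fan beyond the common half-edge. In both cases the curves cross. Hence **the two ends of one zigzag never clash**.

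## 3. Surgery

**Lemma 2.** *Let $\alpha$ be an oriented zigzag. Let $\gamma$ be a zigzag with $\operatorname{Int}(\alpha,\gamma)>0$, no end of which clashes with the initial end of $\alpha$. Then $\alpha$ has a first crossing $x$ with $\gamma$, and there is a zigzag $\gamma'$ such that:*

1. *its ends have the types of the initial end of $\alpha$ and of one end of $\gamma$;*
2. *it is disjoint from $\gamma$, and from every zigzag that is disjoint from $\gamma$ and does not meet $\alpha$ before $x$;*
3. $\operatorname{Int}(\alpha,\gamma')<\operatorname{Int}(\alpha,\gamma)$.

*Proof.* The underlying arcs differ, since otherwise the signs would be opposite at both ends, giving a clash. There are no crossings near the initial end of $\alpha$, so $x$ exists. It is either an interior crossing of the arcs or a point of the terminal spiral of $\alpha$.

Lift both curves through $x$ to the universal cover of $S$ minus its punctures. In the first case the lifted arcs cross once and share no endpoint. In the second they share exactly one endpoint and are otherwise disjoint, and the lifted spirals there run off in opposite directions. Either way, the lifted curves cross once and have four distinct ends.

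They therefore give two paths with linked ends in the planar trivalent tree dual to the lifted triangulation. Such paths share a finite segment containing at least one edge. Orient $\gamma$ so that both traverse this segment in the same direction. The path that arrives from the left leaves to the right, and conversely. So, up to exchanging $\mathsf l$ and $\mathsf r$,
$$\alpha=a\;\mathsf l\,w\,\mathsf r\;b,\qquad \gamma=c\;\mathsf r\,w\,\mathsf l\;d,$$
where $w$ may be empty. Let $\gamma'$ follow $\alpha$ up to $x$ and then follow $\gamma$. Its reduced path is
$$\gamma'=a\;\mathsf l\,w\,\mathsf l\;d.$$
Every switch of $\gamma'$ lies within $a\,\mathsf l\,w$ or within $w\,\mathsf l\,d$. It is thus a switch of $\alpha$ or of $\gamma$, and lies on $G$.

There is at least one switch. Otherwise $a\,\mathsf l\,w$ would be the first run of $\alpha$ and $w\,\mathsf l\,d$ the last run of $\gamma$, and these ends would clash. The curve $\gamma'$ is simple because $x$ is the first crossing. So $\gamma'$ is a zigzag.

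Statement 1 is visible from the word. For statement 2, push $\gamma'$ off $\gamma$ to the side from which $\alpha$ arrives.

For statement 3, suppose first that $x$ is an interior crossing. Pushing $\gamma'$ off $\alpha$ removes $x$ and creates no crossing or pair of opposite signs. Now suppose $x$ is in the terminal spiral, so that the arcs have no interior crossing. If $\gamma'$ follows $\gamma$ inwards, it is conjugate to $\alpha$, and $\operatorname{Int}(\alpha,\gamma')=0$. If it follows $\gamma$ outwards, it has no interior crossing with $\alpha$, and has one end fewer than $\gamma$ at that puncture. ∎

## 4. Proof of Theorem A

Call $R$ a *bundle* if $n\ge2$, every vertex of $G$ is a puncture, and every edge of $G$ contains every vertex. Equivalently, $R$ is punctured and consists of at least two arcs, with distinct underlying arcs and the same endpoints.

**Proposition 3.** *Let $n\ge2$. If $R$ is not a bundle, then $\Delta$ is connected. If $R$ is a bundle, then every component of $\Delta$ contains $R$ or $R[1]$.*

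*Proof.* We work in $Z$. For an edge $a$ of $G$, let $a^+$ be the curve $\cdots\mathsf{llrr}\cdots$ whose only switch is on $a$, and let $a^-$ be the curve $\cdots\mathsf{rrll}\cdots$. They are obtained by bending both ends of $a$ in the same rotational direction. Hence $G^+=\{a^+\}$ and $G^-=\{a^-\}$ are simplices of $Z$. For a bundle they are $R$ and $R[1]$.

Repeated use of Lemma 2 moves $\gamma$ along edges of $Z$ until $\operatorname{Int}(\alpha,\gamma)=0$, provided no clash with the initial end of $\alpha$ appears. The resulting zigzag is disjoint from or conjugate to $\alpha$, so it lies in the component of $\alpha$. Taking $\alpha=a^s$ with initial end at $v$, Lemma 2(1) gives:

$(*)$ *If $v$ is a vertex of $G$, every zigzag with no end of type $(v,-s)$ is joined to $G^s$.*

*Suppose all vertices of $G$ are punctures.* No zigzag has ends of both types $(v,+)$ and $(v,-)$. By $(*)$, each is joined to $G^+$ or $G^-$. If $R$ is not a bundle, some edge $b$ misses some vertex $v$. Then $(*)$ joins $b^-$ to $G^+$, so $Z$ is connected.

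*Suppose $G$ has a boundary vertex $v$.* Let $h$ be the first half-edge of $G$ met when turning left about $v$ from the boundary. Let $a$ be its edge, and let $\alpha=a^+$, starting from the end at $h$.

An end that clashes with the initial end of $\alpha$ has type $(v,-)$, meets every half-edge of $G$ at $v$, and switches on $a$. It therefore clashes with every end of type $(v,+)$. So it cannot belong to a zigzag that has an end of type $(v,+)$. Every result of surgery along $\alpha$ has such an end, and thus no clash can appear after the first step.

It follows that every zigzag with an end of type $(v,+)$ is joined to $G^+$. The same holds for $b^-$, for any edge $b\ne a$, because $b^-$ has no switch on $a$. By $(*)$, every zigzag with no end of type $(v,+)$ is joined to $G^-$. Hence $Z$ is connected. ∎

**Lemma 4.** *If $A$ is connected and $U$ is a simplex with $1\le|U|\le n-2$, then the link of $U$ in $\Delta$ is connected.*

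*Proof.* We first identify the link with a complex of the same kind on $S/U$. Take the Bongartz triangle
$$R\xrightarrow{\,i\,}V\xrightarrow{\,j\,}U_0\xrightarrow{\,f\,}R[1],$$
where $f$ is a right $\operatorname{add}U$-approximation. Then $\operatorname{Hom}(U,V[1])=0$, and dually $\operatorname{Hom}(V,U[1])=0$. So any map $V\to V[1]$ equals $i[1]\circ c$ for some $c:V\to R[1]$. Since $ci=0$, the map $c$ factors through $j$, and hence through $f$. Thus $i[1]\circ c=0$, and $U\oplus V$ is rigid. Let $R'=U\oplus L$ be the basic object with the same indecomposable summands.

We have $R\in U[-1]*V$, $\;V\in R*U$ and $U\in R*R[1]$. Up to direct summands, this gives
$$R*R[1]\subseteq U[-1]*V*U*V[1]\subseteq U[-1]*(R'*R'[1]),$$
$$R'*R'[1]\subseteq R*U*R[1]*U[1]\subseteq (R*R[1])*U[1].$$
For $Y\in\mathcal Z$, both $\operatorname{Hom}(U[-1],Y)$ and $\operatorname{Hom}(Y,U[1])$ vanish. Hence $Y\in R*R[1]$ if and only if $Y\in R'*R'[1]$.

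The latter holds exactly when $Y$ is a cone, in $\mathcal Z/[U]$, of a map $L_1\to L_0$ in $\operatorname{add}L$. One direction holds because triangles descend. For the other, lift the map and add a left $\operatorname{add}U$-approximation $L_1\to U_1$. The cone of $L_1\to L_0\oplus U_1$ lies in $\mathcal Z\cap(R'*R'[1])$, and it agrees with $Y$ up to summands in $\operatorname{add}U$.

By (I3), the link is therefore $\Delta(L)$ on the surface $S/U$. Comparing dimensions gives $|L|=n-|U|\ge2$.

Suppose the link is disconnected. By Proposition 3, $L$ is a bundle on $S/U$. So in $S$ all its ends are at punctures not on $U$. Then $L[2]\cong L$, and $U$ is compatible with both $L$ and $\bar L$. By (I1), there are no nonzero maps in either direction between $L$ and any shift of $U$.

In particular, $j$ vanishes on the maximal summand $L'$ of $V$ in $\operatorname{add}L$. Thus $R\cong L'\oplus R''$ with $R''\in U[-1]*U$. There are no nonzero maps between these two summands, and both are nonzero because $0<|L|<n$. This contradicts the connectedness of $A$. ∎

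**Lemma 5.** *If $A$ is weakly symmetric and $\operatorname{rank}C=1$, then $(A,0)$ and $(0,A)$ lie in different components of $\Delta$.*

*Proof.* The matrix $C$ is symmetric with positive diagonal, so $C=cc^t$ for a real vector $c$. Let $Y\oplus Y'$ be two-term presilting. The Nakayama functor $\nu$ is an autoequivalence preserving $g$-vectors, so $\nu Y\cong Y$ by (I4). Hence
$$\operatorname{Hom}(Y,Y'[-1])\cong D\operatorname{Hom}(Y',Y[1])=0.$$
The Euler form now gives
$$(c\cdot g_Y)(c\cdot g_{Y'})=\dim\operatorname{Hom}(Y,Y').$$
So $c\cdot g_Y$ is nonzero at each vertex, and has the same sign at adjacent vertices. It has opposite signs at a projective and its shift. ∎

*Proof of Theorem A.* If $|U|\ge n-1$, then $\mathcal F(U)$ is a point or an edge. This settles the local case $n=1$, so let $n\ge2$.

For $|U|\le n-2$, the subgraphs $\mathcal F(U\cup\{\gamma\})$, with $\gamma$ in the link of $U$, cover the vertices of $\mathcal F(U)$. The subgraphs of adjacent vertices of the link intersect. By Lemma 4 and downward induction on $|U|$, the graph $\mathcal F(U)$ is connected for every $U\ne\varnothing$.

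The same covering for $U=\varnothing$ shows that facets in one component of $\Delta$ are joined by mutations. Conversely, facets related by a mutation share a vertex. So the exchange graph and $\Delta$ have the same components.

If $\Delta$ is disconnected, Proposition 3 shows that $R$ is a bundle, and that there are exactly two components, containing $R$ and $R[1]$. In a bundle $\gamma_i[2]\cong\gamma_i$, so $D\operatorname{Hom}(\gamma_i,R)\cong\operatorname{Hom}(R,\gamma_i)$. Thus $A$ is weakly symmetric. The entries $\operatorname{Int}(\gamma_i,\bar\gamma_j)$ of $C$ all equal $2$ or all equal $4$, so $\operatorname{rank}C=1$. The converse is Lemma 5. ∎

## 5. Proof of Theorem B

From now on $R$ is punctured. For an edge $a=pq$ of $G$, put $\eta(a)=e_p+e_q$. In Lemma 1 we have $\eta(\lambda)=\eta(\delta)+\eta(\delta')$. So the vectors $\eta(a)$ generate the lattice $\Lambda=B\mathbb Z^n$.

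**Lemma 6.** *Every zigzag $\gamma$ has $\eta(\gamma)\in\Lambda$. Moreover, $C=B^tB$, and $Bg_\gamma=\eta(\gamma)$ for every standard arc $\gamma$.*

*Proof.* The edges on which $\gamma$ switches form a walk in $G$. The alternating sum of their vectors $\eta(a)$ telescopes to $\pm\eta(\gamma)$.

Let $\gamma$ be standard, with triangle $R^1\to R^0\to\gamma\to R^1[1]$. Apply $\operatorname{Hom}(\gamma_i,-)$. Since $R[-1]\cong R[1]$, we have $\operatorname{Hom}(R,R[\pm1])=0$, and therefore
$$(Cg_\gamma)_i=\operatorname{Int}(\gamma_i,\bar\gamma)-\operatorname{Int}(\gamma_i,\gamma)=\eta(\gamma_i)\cdot\eta(\gamma).$$
In the last equality the interior crossings cancel, and each pair of ends at a common puncture contributes the product of its signs. For a conjugate pair all three terms vanish.

Taking $\gamma=\gamma_j$ gives $C=B^tB$. In general, $Bg_\gamma-\eta(\gamma)\in W\cap\ker B^t=0$. ∎

The next lemma is a version of Thurston's construction of laminations from shear coordinates [FT].

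**Lemma 7.** *Every $y\in\Lambda$ is a sum of vectors $\eta(\gamma)$ over pairwise disjoint zigzags, repetitions allowed.*

*Proof.* Write $y=\sum x_a\eta(a)$ with $x_a\in\mathbb Z$. Take $|x_a|$ parallel copies of $a^+$ or $a^-$, according to the sign of $x_a$. Delete their parts in small discs around the vertices.

Positive and negative strands entering the disc around $p$ turn about $p$ in opposite directions. If both signs occur, two cyclically adjacent strands turn towards each other. Join them, extend the others radially to a smaller disc, and repeat. In the end $|y_p|$ strands remain, all with the sign of $y_p$. Let them spiral into $p$.

The resulting curves are simple and disjoint, and switch only on $G$. Discard the closed ones. ∎

*Proof of Theorem B.* Lemma 6 gives $\dim W=\operatorname{rank}C$. The vectors $\eta$ of disjoint zigzags never have opposite signs in a coordinate. So $\Psi$ is well defined on $|Z|=|\Delta|$.

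Let $O$ be an intersection of closed coordinate orthants. By the same observation, $\Psi^{-1}(O)$ is the full subcomplex $Z_O$ on the zigzags with $\eta\in O$. If $W\cap O=0$, then $Z_O$ and $S(W)\cap O$ are both empty.

Otherwise $W\cap O$ is a nonzero pointed rational convex cone. So $S(W)\cap O$ is contractible, and $Z_O$ has a vertex $\alpha$ by Lemma 7. We show that $Z_O$ is also contractible.

Orient $\alpha$, and let $K$ be a finite full subcomplex of $Z_O$. We contract $K$ in $Z_O$ by induction on $\sum_{\gamma}\operatorname{Int}(\alpha,\gamma)$, summed over the vertices of $K$. No two vertices of $Z_O$ have opposite signs at a puncture. So if the sum is zero, $K$ lies in the star of $\alpha$.

If the sum is positive, let $\gamma$ be a vertex of $K$ that $\alpha$ crosses first. Lemma 2 gives $\gamma'\in Z_O$ disjoint from $\gamma$ and from all its neighbours in $K$. Sliding $\gamma$ to $\gamma'$ homotopes $K$ into a finite full subcomplex with smaller sum. This completes the induction, and $Z_O$ is contractible by Whitehead's theorem.

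Triangulate $S(W)$ so that its intersections with the orthants are subcomplexes. They form a finite cover, and $\Psi$ is a homotopy equivalence over every intersection of its members. By the gluing theorem [H2, §4.G], $\Psi$ is a homotopy equivalence. ∎

## 6. Proof of Theorem C

If $C=B^tB$ is positive definite, then $B$ is injective. Since $Bg_\gamma=\eta(\gamma)$ takes finitely many values, $\Delta$ is finite by (I4). Conversely, if $\Delta$ is finite, the sum of its facets is a nonzero class in $\widetilde H_{n-1}(\Delta;\mathbb Z/2)$. Theorem B then gives $\operatorname{rank}C=n$.

Assume now that $B$ is injective. The primitive ray generators are the vectors $g_\gamma$, by (I4). Since $B$ is block diagonal over the components, we may treat one component $\Gamma$ at a time. It has at most as many edges as vertices, so it is a tree or is unicyclic. The same holds for the corresponding component of $G$. A cycle of $G$ has odd length, since an even cycle gives a linear relation among the $\eta(a)$.

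There is no cancellation in the sum in Lemma 7. So the vectors $\eta$ of zigzags are exactly the $y\in\Lambda$ with $\sum|y_p|=2$.

For a tree with 2-colouring $\varepsilon_p=\pm1$, the lattice is $\{y:\sum\varepsilon_py_p=0\}$. The vectors are the $\varepsilon_pe_p-\varepsilon_qe_q$ with $p\ne q$. None comes from a loop, so all come from standard arcs, and we obtain $A_m$.

In the unicyclic case the lattice is $\{y:\sum y_p\text{ is even}\}$. All the vectors $\pm e_p\pm e_q$ with $p\ne q$ come from standard arcs. It remains to decide the vectors $\pm2e_p$.

Let $\lambda$ be the loop that Lemma 7 constructs for such a vector. If it is not a monogon loop, it is standard. If it encloses a conjugate pair $\delta,\delta'$, then a standard arc with the same $\eta$ would have $g$-vector $g_\delta+g_{\delta'}$. This is impossible by (I4). So the vector occurs exactly when $\lambda$ is not a monogon loop.

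Let $c$ be the cycle of $G$, with vertices $v_0,\dots,v_{2k}$, where $v_0$ is nearest to $p$. The coefficients $x_a$ alternate between $\pm2$ along the path from $p$ to $v_0$, and between $\pm1$ around $c$. So $\lambda$ runs along the path, once around $c$, and back. It passes $v_1,\dots,v_{2k}$ alternately on the left and the right. Along the path its two strands are parallel, because the joins in Lemma 7 are nested.

Thus $\lambda$ is obtained from the simple closed curve $c$ by two moves:

1. Push $c$ off $v_1,\dots,v_{2k}$, so that each side gains $k$ punctures.
2. If $p\ne v_0$, push a thin finger from $v_0$ to $p$. The side containing the path loses the puncture $p$ and gains $v_0$.

Hence $\lambda$ bounds a once-punctured disc exactly when $c$ bounds a disc with $1-k$ interior punctures. For $k=0$ this says that the cycle of $\Gamma$ is a conjugate pair. For $k=1$ it says that $c$ bounds an unpunctured triangle. For $k\ge2$ it is impossible. The condition depends neither on $p$ nor on the sign, so we obtain $D_m$ in these two cases and $C_m$ otherwise. ∎
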